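\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vb}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\spike}{\mathsf{spike}}

\title{Short Proofs for Prior-free Dynamic Auctions With Limited Liability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the repeated sale of an item to $k$ bidders who have adversarial values, cannot pay more in a round than they receive in it, and are free to walk away. Braverman, Schneider and Weinberg proved that the seller can earn a constant fraction of the second-highest total value, that this fraction cannot exceed $2/e$, and that the optimal fraction for a single buyer of known total value is $1/e$.

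We give short, self-contained proofs of all three statements, working directly in discrete time. One deterministic, dominant-strategy truthful mechanism achieves the ratio $1/(2e)$ for every $k$. The original paper obtains this ratio for $k=2$, and a ratio independent of $k$ only in undominated strategies. One explicit distribution of values yields both impossibility results.
\end{abstract}

\section{Introduction}

Most dynamic mechanisms are built for a seller who knows the random process behind the bidders' values. Braverman, Schneider and Weinberg~\cite{BSW} asked what can be done with no such knowledge. In their model one item is sold in each of $T$ rounds, and an adversary chooses the value $v_{i,t}\in[0,1]$ of each of $k$ additive bidders for each item.

Two uses of the second-price auction give two benchmarks. Auctioning the items one at a time earns $\Rev_{SPA}$, the sum over rounds of the second-highest value. Auctioning the whole stream at once, or ``selling the business'', earns $\Rev_{STB}$, the second-highest of the totals $\sum_t v_{i,t}$.

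\medskip
\noindent\textbf{Limited Liability.} The second auction needs a large payment in advance. A bidder with limited liability can pay only out of the value received in the current round, and may leave when the bill comes. It is shown in~\cite{BSW} that this costs the seller a constant factor and no more. That proof uses separate mechanisms for two bidders and for many, and reaches its impossibility result through a long chain of estimates and discretizations. This suggests the following question.

\begin{quote}
\emph{Can the cost of limited liability be explained by one truthful mechanism and one explicit hard distribution, whatever the number of bidders?}
\end{quote}

\subsection{Main results and techniques}

We show that it can. The three statements below contain the four theorems announced in the introduction of~\cite{BSW}. No result of that paper is used in their proofs.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:kmech}]
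For every $k\ge 2$, a deterministic, dominant-strategy truthful mechanism earns at least $\frac{1}{2e}\Rev_{STB}-2k$.
\end{theorem}

For comparison, the dominant-strategy ratio in~\cite{BSW} is $1/(ke)$. Their constant ratio comes from a randomized mechanism and holds whenever the bidders play undominated strategies. Corollary~\ref{cor:undominated} gives that form of the guarantee too, still with ratio $1/(2e)$ and with bounded reimbursements.

\begin{theorem}[Informal Restatement of Theorem~\ref{thm:kub}]
If $k\ge 2$ and $\alpha>2/e$, truthful mechanisms cannot guarantee $\alpha\Rev_{STB}-O_k(1)$.
\end{theorem}

\begin{theorem}[Informal Restatement of Theorems~\ref{thm:1mech} and~\ref{thm:1ub}]
From a single buyer whose total value $V$ is known, the seller can guarantee $V/e-2$. If $V$ is an integer and $T$ is large enough, the seller cannot guarantee more than $V/e+3$.
\end{theorem}

\noindent\textbf{Technical Overview: The Mechanism.} We start from the pay-to-play mechanism of~\cite{BSW}, in which the buyer's share of the item grows exponentially with the amount paid. We let each payment count toward the share in its own round. One exchange argument then shows that a buyer with enough value pays the whole fee, with no discretization error to estimate.

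With many bidders, we hold a second-price auction in every round and let the winner's pay-to-play share determine how much of the item is sold. Fees are paid out of the surplus from these auctions. If the second prices are high, they supply the revenue. If they are low, the bidder with the largest total has enough surplus to pay the whole fee. The terms offered to a bidder depend only on the other reports, so truthfulness is a single-buyer question. This replaces the first-price auction, the capped pool of shares, the refunds after the cap and the random partition of bidders in~\cite{BSW}.

\medskip
\noindent\textbf{Technical Overview: The Upper Bounds.} The obstacle, identified in~\cite{BSW}, is a ``spike'' type. It imitates another type for a while, receives all of its remaining value in a short burst, and leaves. We place the spike at random, so that its expected utility is at least the welfare of the imitated type minus about $V/e$. Revenue is welfare minus utility, so
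\[
\Rev(v)\;\le\; V/e+O(1)+\E\, U(\text{random spike of }v)-U(v).
\]
Along a chain of spikes the utilities telescope. The chain does not depend on the mechanism, so two independent samples from it give the bound $2/e$. We thereby avoid the reparametrization by welfare, the integral inequality and its discrete analogue, the rounding of types and mechanisms, and the minimax theorem.

\subsection{Related Work}

\paragraph{The original proof.}
The model and the constants $1/e$, $1/(2e)$ and $2/e$ are due to~\cite{BSW}, which contains the only earlier proofs we know of. We also borrow four ideas from it: the exponential pay-to-play rule, setting a bidder's fee from the other bidders' totals, spike types, and the rare audit used in Corollary~\ref{cor:undominated}. Like their $k$-bidder mechanism, ours uses the model's assumption that bidders know their own values in advance. They observe that their two-bidder mechanism needs only the totals, and we make no such claim for ours.

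\paragraph{Second prices with entry fees.}
Yao~\cite{Yao} reduces static Bayesian auctions with additive bidders to single-buyer problems by offering each item only to its highest bidder, and charges second prices plus a surcharge (see also~\cite{CDW}). Our mechanism has this structure, with the surcharge collected in voluntary installments. Assigning each type its favorite option from a menu is the standard taxation principle.

\paragraph{Prior-free pricing.}
The density $1/z$ on $[1/e,1]$ is the regret-minimizing random price of Bergemann and Schlag~\cite{BS}. We use a discrete version of it to place the spike.

\paragraph{Limited liability in dynamic mechanisms.}
Revenue maximization under ex-post participation constraints and stochastic values is studied in~\cite{PPPR,ADH,MLTZ}. Chassang and Kapon~\cite{CK} study a prior-free model with limited liability in which the goal is efficient allocation.

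\section{Model}

We use the model of~\cite{BSW}. The \emph{type} of bidder $i$ is a vector $v_i\in[0,1]^T$, known to that bidder, with total value $|v_i|=\sum_t v_{i,t}$. We write $\vb=(v_1,\dots,v_k)$.

A direct-revelation mechanism collects reports of the types and assigns each bidder $i$ a \emph{contract}. This consists of fractions $r_{i,t}\ge0$ of the items, payments $x_{i,t}\ge 0$, and a final reimbursement $g_i\ge0$. We require $\sum_i r_{i,t}\le 1$. In round $t$ the bidder receives value $r_{i,t}v_{i,t}$ and then pays an amount in $[0,r_{i,t}v_{i,t}]$. A bidder who pays anything other than $x_{i,t}$ \emph{defects}, and loses all later items and the reimbursement. Utility is value received, minus payments, plus any reimbursement.

\paragraph{Strategies and solution concepts.}
\emph{Honest play} means reporting one's type and never defecting. A mechanism is \emph{truthful} if, whatever the other bidders report:
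\begin{itemize}
\item \emph{(Limited liability)} Honest play is feasible, that is, $x_{i,t}\le r_{i,t}v_{i,t}$ after a true report.
\item \emph{(Incentive compatibility)} No report, followed by any feasible payments, gives higher utility than honest play.
\end{itemize}
As in~\cite{BSW}, the revelation principle lets us state impossibility results for mechanisms of this form. A strategy is \emph{dominated} if another does at least as well against all strategies of the other bidders, and strictly better against some.

\paragraph{Revenue and benchmarks.}
The revenue under honest play is $\Rev(\vb)=\sum_{i,t}x_{i,t}-\sum_i g_i$. A family of mechanisms, one for each $T$, is \emph{$\alpha$-competitive} if $\Rev(\vb)\ge\alpha\Rev_{STB}(\vb)-O_k(1)$ for all $T$ and $\vb$.

\section{Optimal revenue from a single buyer}

In the single buyer game we have $k=1$, and the seller knows the total $V=|v|$. We drop the index $i$. Appendix~\ref{app:cont} treats the continuous-time version of this game, which is not needed elsewhere.

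\subsection{A $(1/e)$-competitive mechanism}

Fix a \emph{fee} $a>0$, and define the share
\[
\rho(z)=e^{z/a-1}\in[1/e,1]\qquad(0\le z\le a).
\]
We also allow $a=0$, with $\rho(0)=1$. A \emph{plan} is a sequence of installments $y_1,\dots,y_T\ge 0$ whose partial sums $Y_t=y_1+\dots+y_t$ are at most $a$. Set $Y_0=0$. Given a \emph{surplus} sequence $s_1,\dots,s_T\ge0$, the \emph{worth} of the plan is
\[
\sum_{t=1}^T\bigl(\rho(Y_t)s_t-y_t\bigr),
\]
and the plan is \emph{affordable} if every term of this sum is nonnegative. The affordable plans form a compact set containing the zero plan, so some affordable plan has maximum worth. Call any such plan \emph{optimal} for $s$.

\begin{lemma}\label{lem:fee}
If $\sum_t s_t\ge ea$, then every optimal plan has $Y_T=a$.
\end{lemma}

\begin{proof}
We take an affordable plan with $Y_T<a$ and improve it. Call round $t$ \emph{tight} if $y_t=\rho(Y_t)s_t$. Since $\rho$ is increasing, a tight round satisfies
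\[
s_t=\frac{y_t}{\rho(Y_t)}\le\int_{Y_{t-1}}^{Y_t}\frac{dz}{\rho(z)}=\frac{a}{\rho(Y_{t-1})}-\frac{a}{\rho(Y_t)}.
\]
Let $\tau\in\{0,\dots,T\}$ be largest such that rounds $1,\dots,\tau$ are all tight. Summing over these rounds and using $a/\rho(0)=ea\le\sum_t s_t$ gives
\begin{equation}\label{eq:remaining}
\rho(Y_\tau)\sum_{t>\tau}s_t\ge a>0.
\end{equation}
Hence $\tau<T$, and round $\tau+1$ is not tight. Increase $y_{\tau+1}$ by a small $\delta>0$. This multiplies every share after round $\tau$ by $e^{\delta/a}$, and the result is still an affordable plan. By~\eqref{eq:remaining}, the worth increases by
\[
(e^{\delta/a}-1)\sum_{t>\tau}\rho(Y_t)s_t-\delta\;\ge\;(e^{\delta/a}-1)a-\delta\;>\;0.\qedhere
\]
\end{proof}

We include per-round prices in the mechanism so that it can be reused for many bidders. The \emph{pay-to-play mechanism with fee $a$ and prices $q_1,\dots,q_T\ge0$} responds to a report $v$ as follows.
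\begin{enumerate}
\item Set $s_t=\max\{v_t-q_t,0\}$, and choose an optimal plan $y$ for $s$ by any fixed rule.
\item The buyer wins round $t$ if $v_t>q_t$ and loses it if $v_t<q_t$. Ties may be decided arbitrarily. Allocate $r_t=\rho(Y_t)$ in the rounds won and $r_t=0$ in the rounds lost.
\item Charge $x_t=r_tq_t+y_t$ in round $t$, and reimburse $g=2$ at the end.
\end{enumerate}

\begin{lemma}\label{lem:truthful}
This mechanism is truthful, and any play that defects is strictly worse than honest play.
\end{lemma}

\begin{proof}
Let $v$ be the true type, $s$ its surplus sequence, and $u^*$ the worth of an optimal plan for $s$. After a true report, $r_tv_t-x_t=\rho(Y_t)s_t-y_t\ge0$ in every round. So honest play is feasible and has utility $u^*+2$.

Now consider any report, with plan $y'$, fractions $r'$ and payments $x'$. Suppose the buyer makes exactly $\tau\in\{0,\dots,T\}$ of the requested payments before defecting or finishing. Since these payments are feasible and $0\le r'_t\le\rho(Y'_t)$,
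\[
0\le r'_tv_t-x'_t=r'_t(v_t-q_t)-y'_t\le\rho(Y'_t)s_t-y'_t\qquad(t\le\tau).
\]
Thus the plan $(y'_1,\dots,y'_\tau,0,\dots,0)$ is affordable for $s$, and its worth is at least the utility from the first $\tau$ rounds. That utility is therefore at most $u^*$. In addition the buyer gets the reimbursement $2$ if $\tau=T$, and otherwise gets at most $1$ from round $\tau+1$.
\end{proof}

\begin{theorem}\label{thm:1mech}
For every $V\ge0$, a truthful mechanism earns $V/e-2$ from every buyer of total value at least $V$.
\end{theorem}

\begin{proof}
Take $a=V/e$ and all prices zero, and apply Lemmas~\ref{lem:fee} and~\ref{lem:truthful}.
\end{proof}

\subsection{Upper bound of $1/e$}

Consider any truthful mechanism for the single buyer game. Let $r_t(v)$ be the fraction allocated to type $v$ in round $t$, and let $U(v)\ge 0$ be its honest utility, including the reimbursement. Then $\Rev(v)+U(v)=\sum_t r_t(v)v_t$. We need one consequence of incentive compatibility:
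\begin{equation}\label{eq:imitate}
U(v')\ge\sum_{t\le\tau}r_t(v)(v'_t-v_t)\qquad\text{whenever $v'_t\ge v_t$ for all $t\le\tau$.}
\end{equation}
Indeed, type $v$ is charged at most $r_t(v)v_t$ in round $t$. So type $v'$ can report $v$, make the first $\tau$ payments, and pay nothing afterwards.

\begin{theorem}\label{thm:1ub}
Let $V$ be a positive integer and let $T\ge(V!)^V$. There is a finitely supported distribution $\mu$ on types of total value $V$ such that every truthful mechanism has
\[
\E_{v\sim\mu}\Rev(v)\le V/e+3.
\]
In particular, no truthful mechanism guarantees $\alpha V-O(1)$ with $\alpha>1/e$.
\end{theorem}

\begin{proof}
We first construct $\mu$. A \emph{layout} is a list $I_{V-1},\dots,I_1,I_0$ of consecutive nonempty intervals of rounds, in order of time, starting at round $1$. It represents the type that spreads one unit of value evenly over each interval and is zero afterwards. We use the same letter for a layout and its type. Exactly $m$ units of value come after $I_m$.

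For $0\le m<V$, form the layout $\spike_m(v)$ by discarding the $m$ intervals after $I_m$ and cutting $I_m$ into $m+1$ equal intervals. Its type equals $v$ before $I_m$ and $(m+1)v$ on $I_m$.

Let $h=\lceil V/e\rceil$. Let $M$ be a random index with $\Pr[M=m]=1/m$ for $h<m<V$, and with all remaining probability on $0$. This is possible because $\sum_{h<m<V}1/m\le\ln(V/h)\le1$. Let $v^1$ be the layout whose intervals all have length $(V!)^{V-1}$, and for $1\le j<V$ let
\[
v^{j+1}=\spike_{M_j}(v^j),
\]
where the $M_j$ are independent copies of $M$. All lengths in $v^j$ are multiples of $(V!)^{V-j}$, so every cut can be made. Let $\mu$ be the distribution of $v^J$, where $J$ is independent and uniform on $\{1,\dots,V\}$.

Now fix a truthful mechanism and a possible outcome $v$ of $v^j$, with $j<V$. Let $w_m=\sum_{t\in I_m}r_t(v)v_t\in[0,1]$ be the value that $v$ receives during $I_m$. Applying~\eqref{eq:imitate} at the last round of $I_m$ gives $U(\spike_m(v))\ge mw_m$. Therefore
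\[
\Rev(v)+U(v)=\sum_{m}w_m\le h+1+\sum_{h<m<V}w_m\le h+1+\E\, U(\spike_M(v)).
\]
Taking expectations,
\[
\E\Rev(v^j)\le h+1+\E\, U(v^{j+1})-\E\, U(v^j)\qquad(j<V).
\]
For the last layout we use the trivial bound $\E\Rev(v^V)\le V-\E\, U(v^V)$. When we add these $V$ inequalities, the utilities cancel except for $-U(v^1)\le0$. Hence
\[
\E_{v\sim\mu}\Rev(v)\le\frac{(V-1)(h+1)+V}{V}\le h+2\le V/e+3.\qedhere
\]
\end{proof}

\begin{remark}
The proof is linear in the mechanism. With $r$, $U$ and $\Rev$ read as expectations, it covers randomized mechanisms that always respect limited liability and are incentive compatible in expectation. If~\eqref{eq:imitate} and $U\ge0$ hold only up to an additive error $\eta$, the bound increases by at most $\eta$.
\end{remark}

\section{Selling to multiple bidders}

Both results for $k\ge2$ bidders rest on the same observation: once the other reports are fixed, each bidder faces a single-buyer mechanism.

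\subsection{Upper bound of $2/e$}

\begin{theorem}\label{thm:kub}
Let $k\ge2$, let $V$ be a positive integer, and let $T\ge(V!)^V$. Every truthful mechanism has a profile $\vb$ with $\Rev_{STB}(\vb)=V$ and $\Rev(\vb)\le 2V/e+6$. In particular, no truthful mechanism is $\alpha$-competitive with $\alpha>2/e$.
\end{theorem}

\begin{proof}
Draw $v_1$ and $v_2$ independently from the distribution $\mu$ of Theorem~\ref{thm:1ub}. Give all other bidders the zero type, so that they pay nothing. Then $\Rev_{STB}(\vb)=V$ always. For each fixed $v_2$, the contracts of bidder $1$ form a truthful single-buyer mechanism. So the expected payment of bidder $1$, net of reimbursement, is at most $V/e+3$. The same holds for bidder $2$. Thus $\E\Rev(\vb)\le2V/e+6$, and some profile meets this bound.
\end{proof}

\subsection{A $1/(2e)$-competitive mechanism for any number of bidders}

Given the reports $\vb$, run a pay-to-play mechanism for each bidder $i$, with prices and fee
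\[
q_{i,t}=\max_{j\ne i}v_{j,t},\qquad a_i=\frac{1}{2e}\max_{j\neq i}|v_j|.
\]
If several bidders share the highest value in a round, the one with the smallest index wins it.

\begin{theorem}\label{thm:kmech}
For every $k\ge2$ this mechanism is truthful, and on every profile
\[
\Rev(\vb)\ge\max\Bigl\{\frac{\Rev_{STB}(\vb)}{2e},\ \frac{\Rev_{SPA}(\vb)}{e}\Bigr\}-2k.
\]
\end{theorem}

\begin{proof}
Each round has exactly one winner, so the allocation is feasible. The prices and fee of bidder $i$ do not depend on that bidder's report, so Lemma~\ref{lem:truthful} gives truthfulness. The reimbursements total $2k$, and it remains to bound the payments.

Write $B=\Rev_{STB}(\vb)$ and $P=\Rev_{SPA}(\vb)$. The winner of a round buys at least $1/e$ of the item, at a unit price equal to the second-highest value. So the payments total at least $P/e$, which proves the theorem if $P\ge B/2$.

Suppose that $P<B/2$, and let $i$ be a bidder with the largest total value. Then $a_i=B/(2e)$. Since $\min\{v_{i,t},q_{i,t}\}$ is at most the second-highest value in round $t$, the total surplus of bidder $i$ is
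\[
\sum_t\max\{v_{i,t}-q_{i,t},0\}=|v_i|-\sum_t\min\{v_{i,t},q_{i,t}\}\ge B-P>B/2=ea_i.
\]
By Lemma~\ref{lem:fee}, this bidder's installments alone total $B/(2e)$, which exceeds $P/e$.
\end{proof}

\subsection{Undominated strategies}

In a truthful mechanism some false reports may tie with the true one, and so be undominated. The audit from~\cite[Section 4.2.2]{BSW} removes these ties.

\begin{corollary}\label{cor:undominated}
For every $k\ge 2$ there is a randomized mechanism, reimbursing at most $3$ to each bidder, in which honest play is dominant and every profile of undominated strategies yields expected revenue at least $\frac1{2e}\Rev_{STB}(\vb)-2k-1$.
\end{corollary}

\begin{proof}
Let $\delta=1/(T+1)$ and $\eps=1/(kT)$. After collecting reports $\hat v_i$, run the mechanism of Theorem~\ref{thm:kmech} with probability $1-\delta$. Otherwise run an \emph{audit}: give each bidder $i$ the fraction $\eps$ of every item, charge $\eps\hat v_{i,t}$ in round $t$, and reimburse $2+2\eps|\hat v_i|\le3$.

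A bidder who defects in the audit gets at most $\eps|v_i|\le1$. A bidder who completes it must have $\hat v_{i,t}\le v_{i,t}$ for all $t$, and gets $2+\eps|v_i|+\eps|\hat v_i|$. Among such reports, this is uniquely maximized by $\hat v_i=v_i$. Together with Lemma~\ref{lem:truthful}, this shows that honest play is optimal in both branches, that a false report is strictly worse in the audit, and that defection is strictly worse wherever it occurs. So honest play dominates any strategy that lies or defects with positive probability against some strategies of the others. Undominated strategies therefore produce the honest outcome.

Under honest play the audit has revenue $-2k-\eps\sum_i|v_i|\ge-2k-1$. With $B=\Rev_{STB}(\vb)\le T$, the expected revenue is at least
\[
\frac{B}{2e}-2k-\delta\Bigl(\frac{B}{2e}+1\Bigr)\ge\frac{B}{2e}-2k-1.\qedhere
\]
\end{proof}

\appendix

\section{One buyer in the continuous model}\label{app:cont}

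The single-buyer results of~\cite{BSW} are also stated in continuous time, with no additive loss and no reimbursement. A type is a Lipschitz function $v:[0,1]\to[0,\infty)$ with integral $V>0$. A mechanism assigns it a continuous fraction $r_v(t)\in[0,1]$ and a payment rate $x_v(t)\in[0,r_v(t)v(t)]$. We allow the payment rate to jump, as it does in the mechanism of~\cite{BSW} when the fee is complete. Write
\[
\Rev(v)=\int_0^1x_v,\qquad U(v)=\int_0^1(r_vv-x_v),\qquad R_v(t)=\int_t^1v.
\]
Truthfulness means that $U(v)\ge\int_0^\tau(r_wv-x_w)$ whenever $w$ is a type with $x_w\le r_wv$ on $[0,\tau]$.

\begin{theorem}
In the continuous model, the maximum of $\inf_v\Rev(v)$ over truthful mechanisms is $V/e$.
\end{theorem}

\begin{proof}
Let $a=V/e$. In terms of remaining value, the pay-to-play mechanism is $r_v=a/\max\{a,R_v\}$, with $x_v=r_vv$ while $R_v>a$ and $x_v=0$ afterwards. Every type pays $\int_a^V(a/z)\,dz=a$ and has utility $a$. Suppose that $v$ can imitate $w$ until time $\tau$. Up to that time, as long as $R_w>a$, feasibility forces $w\le v$ and hence $R_v\le R_w$. It follows that
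\[
\frac{d}{dt}(r_wR_v)=\frac{awR_v}{R_w^2}-r_wv\le x_w-r_wv.
\]
After $R_w$ reaches $a$, the derivative is $-v=x_w-r_wv$. So the imitation earns at most $r_w(0)R_v(0)=a$, and the mechanism is truthful.

Conversely, take any truthful mechanism and let $u=\sup_vU(v)\le V$. Fix a type $v$ and a time $\tau\in(0,1)$. For small $\eps>0$, let $\varphi$ equal $1$ on $[0,\tau]$, fall linearly to $0$ at $\tau+\eps$, and vanish afterwards. Let $b\ge 0$ be a tent function supported on $[\tau-\eps,\tau]$ with integral $\int_0^1(1-\varphi)v$. The type $\varphi v+b$ can imitate $v$ until time $\tau$, so $u\ge\int_0^\tau r_vb$. Letting $\eps\to0$ gives $r_v(\tau)R_v(\tau)\le u$. Substituting $z=R_v(t)$,
\[
\Rev(v)+U(v)=\int_0^1r_vv\le\int_0^V\min\{1,u/z\}\,dz\le a+\int_a^V\frac{u}{z}\,dz=a+u.
\]
Choosing types with $U(v)\to u$ shows that $\inf_v\Rev(v)\le a$.
\end{proof}

\end{document}
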